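# The Optimal Trade-Off between Brightness and Antibunching in Weakly Nonlinear Integrated Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polaritonic waveguide circuits can convert laser pulses into antibunched light. Simulations of specific layouts find strong antibunching only at low intensity, and they do not show how much another layout could gain. Here we optimize over all passive Kerr circuits, of any width and depth, with $N$ input photons and a small total Kerr phase $\Theta$. At output intensity $n\ge N\Theta/2$, the smallest $g^{(2)}$ is $(1-N\Theta/2n)^2$ to leading order. At lower intensity the optimum follows an infinite staircase, $g^{(2)}\simeq(k-1)(k-1)!\,n^{k-2}$ for $\Theta^{2-2/k}\ll n\ll\Theta^{2-2/(k-1)}$. The step $k=3$ is the Gaussian value $4n$. All further steps lie below it and are reached with two waveguides, without enhancing the nonlinearity. The staircase ends in perfect antibunching, which is possible up to intensities of order $\Theta^2$ and no further. All lower bounds hold with arbitrary photon loss.

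## I. Introduction

Exciton-polaritons give photons an interaction much stronger than that of ordinary dielectrics [1], but the antibunching measured with confined polaritons is only a few percent [2]. Interference can amplify such weak effects. In the unconventional photon blockade, a small nonlinear two-photon amplitude cancels that of a weak coherent field [3]. Lemonde, Didier and Clerk explained this as optimized Gaussian squeezing, which gives $g^{(2)}\simeq4n$ at small intensity $n$ [4]. The cancellation usually holds for one photon number at a time [5].

Several routes go beyond this regime. A driven Kerr cavity can block all multiphoton states through a nonlinear drive term [6], also without a separate two-photon pump [7]. In 2026, Lu and Lü proposed a bright blockade based on strong coupling to an emitter [8], and Yu, Piao and Park optimized purity and brightness numerically for a cavity-emitter system [9]. These works study particular driven devices.

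Recently, Van Regemortel *et al.* modeled passive (Al)GaAs waveguide circuits fed by laser pulses [10], building on a numerical design method [11]. For an interferometer with one input photon and Kerr phases $0.001$, $0.005$ and $0.06$, they found $g^{(2)}=0.97$, $0.93$ and $0.37$ at $n\approx0.01$. They also simulated a six-waveguide mesh and proposed slow light for leaving the Gaussian regime. The optimization of the circuit was left open.

This work solves that optimization in the same circuit model, asymptotically in the weak nonlinearity. We prove bounds that hold for every circuit and construct circuits that meet them. To our knowledge, neither the staircase nor the brightness limit on perfect blockade has been obtained before. All results are analytical.

Section II defines the model. Section III treats the brightest regime, where one interferometer is optimal. Section IV turns to deeper circuits, perfect blockade and loss. The appendices contain the remaining proofs.

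## II. Circuit model and figure of merit

As in Ref. [10], the pulse in each of $L$ waveguides is a single bosonic mode. With $\hbar=1$,

$$
\hat H(t)=\sum_{l,l'}h_{ll'}(t)\,\hat a_l^\dagger\hat a_{l'}+\frac12\sum_l u_l(t)\,\hat a_l^{\dagger2}\hat a_l^2,\qquad 0\le t\le T. \tag{1}
$$

The Hermitian coupling matrix $h$ is arbitrary, and all coefficients are piecewise continuous. The resource we limit is the total Kerr phase,

$$
\int_0^T\max_l|u_l(t)|\,dt\le\Theta. \tag{2}
$$

For $D$ layers with gate nonlinearity $U\Delta t$, this is $DU\Delta t$.

The input is a coherent state $|\boldsymbol\alpha\rangle$ with $\|\boldsymbol\alpha\|^2=N$, counting any local oscillator. Its total photon number $m$ has weights $w_m=e^{-N}N^m/m!$. Loss is described by couplers to extra empty linear modes, and continuous damping is a limit of such circuits.

One output mode $\hat a$ is detected, without postselection. We write $n=\langle\hat a^\dagger\hat a\rangle$ and $g^{(2)}=\langle\hat a^{\dagger2}\hat a^2\rangle/n^2$, and define

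$$
G(n)=\inf\big\{g^{(2)}:\ \text{all circuits and inputs with given }N,\ \Theta,\ n\big\}. \tag{3}
$$

Attenuating the output leaves $g^{(2)}$ unchanged, so a design may overshoot $n$. In asymptotic statements $N$ is fixed and $\Theta\to0$. Error terms may depend on $N$ and on the step index $k$, but never on the circuit.

We work in the interaction picture of the linear couplers. Let $\mathbf x_l(t)$ be the input mode that they map onto waveguide $l$ at time $t$. Let $\mathbf f$ be the normalized input mode that they map onto the detector. Put

$$
\alpha_l(t)=\langle\mathbf x_l,\boldsymbol\alpha\rangle,\qquad f_l(t)=\langle\mathbf f,\mathbf x_l\rangle,\qquad \beta=\langle\mathbf f,\boldsymbol\alpha\rangle=\sum_lf_l\alpha_l .
$$

Thus $\beta$ is the output amplitude of the linear circuit. The remaining evolution $\hat W$ acts on $m$ photons as the propagator $W_m$ on $(\mathbb C^L)^{\otimes m}$ of $\sum_{i<j}v_{ij}(t)$, where

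$$
v(t)=\sum_lu_l\,|\mathbf x_l\otimes\mathbf x_l\rangle\langle\mathbf x_l\otimes\mathbf x_l|,\qquad\int_0^T\|v\|\,dt\le\Theta. \tag{4}
$$

The nonlinearity changes the intensity only slightly. For all $N$ and $\Theta$ (Appendix A),

$$
\big|\sqrt n-|\beta|\big|\le\Theta N\sqrt{N+1}. \tag{5}
$$

Our designs use one sign of $u_l$, and some contain a linear arm. A mesh of identical nonlinear waveguides can emulate that arm by spreading it evenly over $M$ guides. Its pair interaction then has norm $u/\sqrt M$ on that mode, so $G$ is the same for such meshes.

## III. Optimal antibunching using a single interferometer

To first order, a circuit is characterized by the pair amplitude

$$
\mathbf p=-i\int_0^T\sum_lu_lf_l\alpha_l^2\,\mathbf x_l\,dt,\qquad\|\mathbf p\|\le N\Theta .
$$

Appendix A shows that

$$
\langle\hat a^{\dagger2}\hat a^2\rangle^{1/2}=\Big[\big|\beta^2+\langle\mathbf f,\mathbf p\rangle+2\beta\langle\boldsymbol\alpha,\mathbf p\rangle\big|^2+4|\beta|^2\|\mathbf p\|^2\Big]^{1/2}+O(\Theta^2). \tag{6}
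$$

Antibunching requires $\langle\mathbf f,\mathbf p\rangle$ to cancel $\beta^2$. To bound it, set $z_l=f_l\alpha_l$. Then $\sum_lz_l=\beta$ and $\sum_l|z_l|\le\sqrt N$, so $2|z_l|\le\sqrt N+|\beta|$ for every $l$. It follows that

$$
|\langle\mathbf f,\mathbf p\rangle|\le\Theta\max_t\sum_l|z_l|^2\le\tfrac12\Theta\sqrt N\big(\sqrt N+|\beta|\big). \tag{7}
$$

With Eqs. (5) and (6), every circuit with $n\ge N\Theta/2$ therefore has $\sqrt{g^{(2)}}\ge1-N\Theta/2n-O(\sqrt\Theta)$.

A balanced interferometer with two nonlinear arms, a layout familiar from squeezing [12], attains this bound. Split the input as $\alpha_0=\alpha_1=\sqrt{N/2}$, give each arm the Kerr phase $\Theta$, and choose the output coupler

$$
f_{0,1}=\frac{\sigma\pm\sqrt{1-|\sigma|^2}}{\sqrt2},\qquad\sigma=e^{i\pi/4}\sqrt{n_0/N}. \tag{8}
$$

Then $\beta^2=in_0$ and $\|\mathbf p\|=N\Theta/2$. Also $\langle\mathbf f,\mathbf p\rangle=-\tfrac i2N\Theta\,[1+O(n_0)]$ and $\langle\boldsymbol\alpha,\mathbf p\rangle=-\tfrac i2N\Theta\beta$. Equation (6) becomes

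$$
\langle\hat a^{\dagger2}\hat a^2\rangle^{1/2}=\big[(n_0-N\Theta/2)^2+n_0N^2\Theta^2\big]^{1/2}+O(n_0\Theta+\Theta^2), \tag{9}
$$

and $\sqrt n=\sqrt{n_0}+O(\Theta)$. This proves the first result.

**Result 1.** *For $N\Theta/2\le n\le N/2$,*

$$
G(n)=\Big(1-\frac{N\Theta}{2n}\Big)^2+O(\sqrt\Theta). \tag{10}
$$

Adding waveguides or layers cannot improve on this. Below $N\Theta/2$, we shorten the arms to the Kerr phase $2n_0/N$. Equation (9) then gives $g^{(2)}=4n\,[1+O(\sqrt n)]$.

At $N=1$ and $n=0.01$, the leading terms of Eq. (9) give the following values. The arms are shortened in the last column.

| Available Kerr phase | 0.001 | 0.005 | 0.06 |
|---|---|---|---|
| One nonlinear arm, simulated in Ref. [10] | 0.97 | 0.93 | 0.37 |
| Design (8), leading order | 0.90 | 0.57 | 0.04 |

Two changes produce the gain. The second nonlinear arm doubles the available pair amplitude. Tuning the splitting ratio together with the phase then aligns $\beta^2$ against it.

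## IV. Circuit-generated statistics beyond the Gaussian limit

### A. Bounding the connected multiphoton amplitudes

The floor $4n$ comes from three-photon events. Removing them needs a correlation among three photons, which takes at least two collisions. In general, correlating $m$ photons takes $m-1$ collisions. The following statement makes this quantitative.

For $\mathbf y\in\mathbb C^L$, define

$$
Z(\mathbf y)=\sum_{m\ge0}\frac{\langle\mathbf y^{\otimes m},W_m\boldsymbol\alpha^{\otimes m}\rangle}{m!}.
$$

Appendix B proves that, whenever $e\Theta\|\mathbf y\|\sqrt N<1$,

$$
Z(\mathbf y)=\exp\sum_{m\ge1}\frac{\langle\mathbf y^{\otimes m},C_m\boldsymbol\alpha^{\otimes m}\rangle}{m!},\qquad C_1=1,\qquad\|C_m\|\le m^{m-2}\Theta^{m-1}. \tag{11}
$$

The bound on the connected parts $C_m$ does not depend on width, depth or loss.

An ideal blockaded state $|0\rangle+\beta|1\rangle$ has the generating function $1+\beta z$. The $k$th coefficient of its logarithm has modulus $|\beta|^k/k$, whereas Eq. (11) allows only $O(\Theta^{k-1})$. For $|\beta|^k\gg\Theta^{k-1}$, a circuit must therefore leave a multiphoton amplitude of order $\beta^k$ or larger.

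### B. The staircase

This obstruction turns out to be the only one.

**Result 2.** *For every integer $k\ge3$ there is a constant $c_k>0$ such that*

$$
G(n)=[1+o(1)]\,(k-1)\,(k-1)!\;n^{k-2}\qquad\text{for}\quad\Theta^{2-2/k}\ll n\le c_kN\Theta^{2-2/(k-1)}. \tag{12}
$$

*The value is attained by a lossless two-waveguide circuit whose depth depends only on $k$. Any $c_3<1/2$ is allowed.*

Here $x\ll y$ means $x/y\to0$. Appendix C proves the lower bound and Appendix D constructs the circuits. The first steps are:

| Range of $n/N$ | $G(n)$ | Photon numbers cancelled |
|---|---|---|
| $\Theta^{4/3}\ll n/N\lesssim\Theta$ | $4n$ | 2 |
| $\Theta^{3/2}\ll n/N\lesssim\Theta^{4/3}$ | $18n^2$ | 2, 3 |
| $\Theta^{8/5}\ll n/N\lesssim\Theta^{3/2}$ | $96n^3$ | 2, 3, 4 |

For $n\gg\Theta^{4/3}$, the value $4n$ of Ref. [4] thus bounds every Kerr circuit, without any Gaussian approximation. For $n\ll\Theta^{4/3}$ it is beaten by a diverging factor, however weak the nonlinearity is. Slow light is not required for leaving the Gaussian limit. By raising $\Theta$, it raises the intensity at which this becomes possible.

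### C. Perfect blockade in a passive circuit

The steps accumulate at $n\sim\Theta^2$, where $G$ drops to zero.

**Result 3.** *Let $\lambda=\sqrt6/19$. For all $N>0$ and $\Theta>0$,*

$$
G(n)=0\quad\text{if}\quad n<n_*:=\sum_mw_m\sin^2(\lambda\Theta\sqrt m), \tag{13}
$$

$$
G(n)>0\quad\text{if}\quad n>N\Theta^2\Big(e+\sqrt{N(N+1)}\Big)^2. \tag{14}
$$

Since $n_*=\lambda^2N\Theta^2[1+O(\Theta^2)]$, the two thresholds have the same order in $\Theta$. Equation (14) is proved in Appendix C.

For Eq. (13), we realize the nonlinear drive of Ref. [6] with a finite, quantized pump $\hat b$. The input is vacuum in $\hat a$ and a coherent state in $\hat b$. A Kerr section between two couplers acts on the mode $\hat c=\cos\vartheta\,\hat a+e^{i\phi}\sin\vartheta\,\hat b$. One period of the circuit contains five such sections:

| $\vartheta$ | $\phi$ | Share of the Kerr phase |
|---|---|---|
| $\pi/6$ | $\pm\pi/4$ | $6/19$ each |
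| $\pi/3$ | $\pi\pm\pi/4$ | $2/19$ each |
| $\pi/2$ | $0$ | $3/19$ |

Alternating the phases $\pm\pi/4$ removes pair creation, an idea taken from Ref. [7]. The three mixing angles remove the unwanted dependence on the pump photon number.

Each of $D$ periods carries the Kerr phase $\Theta/D$ and ends with the coupler $\exp[i\lambda\Theta(\hat a^\dagger\hat b+\hat b^\dagger\hat a)/D]$. As $D\to\infty$, the circuit tends to $\exp(-i\Theta\hat K)$, where (Appendix E)

$$
\hat K=\lambda\big[\hat a^\dagger(\hat a^\dagger\hat a-1)\hat b+\text{h.c.}\big]+\tfrac1{38}\hat a^{\dagger2}\hat a^2+\tfrac3{19}\hat{\mathcal N}(\hat{\mathcal N}-1) \tag{15}
$$

and $\hat{\mathcal N}=\hat a^\dagger\hat a+\hat b^\dagger\hat b$.

For each $m$, the states $|0,m\rangle$ and $|1,m-1\rangle$ form a closed resonant pair with coupling $-\lambda\sqrt m$. The output never holds two photons, and its intensity is $n_*$. This proves Eq. (13). At finite depth, $g^{(2)}=O(D^{-2})$.

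The same design gives a bright source at large $N$. Choose $\lambda\Theta\sqrt N=\pi/2$. Then

$$
1-n_*\le\frac{\pi^2}{4}\sum_mw_m\Big(\frac mN-1\Big)^2=\frac{\pi^2}{4N}.
$$

### D. Influence of photon loss

All lower bounds above include arbitrary loss, because they are uniform in $L$. For a uniform loss rate $\gamma$ and transmission $\eta=e^{-\gamma T}$, three of the designs also remain effective.

First, the waveguide amplitudes satisfy $\sum_l|\alpha_l|^2\le Ne^{-\gamma t}$ and $\sum_l|f_l|^2\le e^{-\gamma(T-t)}$, and still $\sum_lf_l\alpha_l=\beta$. Equations (7) and (10) hold with $N$ replaced by $\eta N$, and the balanced interferometer remains optimal. For a constant nonlinear rate $U$, the product $\eta\Theta=UTe^{-\gamma T}$ peaks at one decay length.

Second, for $n\ll\Theta$ the shortened interferometer uses a vanishing fraction of that length. Its transmission tends to one, so Eq. (6) still gives $4n\,[1+o(1)]$.

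Third, uniform loss commutes with the couplers. Neither $\hat K$ nor the jump operators $\hat a$ and $\hat b$ lead out of the subspace $\hat a^\dagger\hat a\le1$. The blockade of Sec. IV C therefore stays perfect, with leading intensity $\eta\lambda^2N\Theta^2$.

The steps $k\ge4$ are shown to be attainable only without distributed loss.

## V. Conclusions

We determined how antibunching trades against brightness in weakly nonlinear passive circuits. A single interferometer is optimal for $n\gg\Theta^{4/3}$. At lower intensity, two coupled waveguides pass through an infinite sequence of optimal power laws with exact prefactors. Perfect antibunching is available up to $n$ of order $\Theta^2$. These limits apply to any circuit found by numerical design within this model.

Several questions remain. We have not determined the crossover shapes between the steps, the sharp constant in Result 3, or the optimum for $k\ge4$ under distributed loss. For those steps the proof gives a bounded depth but no explicit coupler settings. Finally, we kept the single-mode pulse description of Ref. [10], so pulse distortion and fabrication errors are outside our analysis.

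## Appendix A: Perturbative estimates

Write $\hat V(t)$ for the generator of $\hat W$. On $m$ photons its norm is at most $\binom m2\|v(t)\|$. The Dyson remainder after order $r$ is therefore at most $(\Theta m^2/2)^{r+1}/(r+1)!$. All Poisson moments are finite, so these remainders are uniform over circuits.

For Eq. (5), use $(\hat a-\beta)\hat W|\boldsymbol\alpha\rangle=[\hat a,\hat W]|\boldsymbol\alpha\rangle$ and

$$
[\hat a,\hat W]=-i\int_0^T\hat W(T,t)\,[\hat a,\hat V(t)]\,\hat W(t,0)\,dt .
$$

On $m$ photons, $[\hat a,\hat V]=\sqrt m\,\langle\mathbf f|_1\sum_{j\ge2}v_{1j}$, whose norm is at most $\sqrt m\,(m-1)\|v\|$. Different sectors stay orthogonal, so

$$
\|(\hat a-\beta)\hat W|\boldsymbol\alpha\rangle\|^2\le\Theta^2\sum_mw_m\,m(m-1)^2=\Theta^2(N^3+N^2).
$$

The triangle inequality gives Eq. (5).

For Eq. (6), let $\hat a_l$ annihilate the mode $\mathbf x_l(t)$. Then $[\hat a,\hat V]=\sum_lu_lf_l\hat a_l^\dagger\hat a_l^2$, and

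$$
[\hat a^2,\hat V]=\sum_lu_lf_l^2\hat a_l^2+2[\hat a,\hat V]\,\hat a .
$$

With $\hat a^\dagger(\mathbf p)$ the creation operator of the vector $\mathbf p$, we obtain

$$
\hat W^\dagger\hat a^2\hat W|\boldsymbol\alpha\rangle=\big[\beta^2+\langle\mathbf f,\mathbf p\rangle+2\beta\,\hat a^\dagger(\mathbf p)\big]|\boldsymbol\alpha\rangle+O(\Theta^2).
$$

The vector $\hat a^\dagger(\mathbf p)|\boldsymbol\alpha\rangle$ equals $\langle\boldsymbol\alpha,\mathbf p\rangle|\boldsymbol\alpha\rangle$ plus an orthogonal vector of norm $\|\mathbf p\|$. Taking norms gives Eq. (6).

## Appendix B: The connected amplitudes

We use the forest formula of Brydges, Kennedy, Abdesselam and Rivasseau [13]. For a smooth function $F$ of variables $s_{ij}\in[0,1]$, indexed by the pairs in $\{1,\dots,m\}$, it states that

$$
F(1,\dots,1)=\sum_{\mathcal F}\int_{[0,1]^{\mathcal F}}d\mathbf r\,\Big(\prod_{\{i,j\}\in\mathcal F}\partial_{s_{ij}}F\Big)\big(s^{\mathcal F}(\mathbf r)\big).
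$$

The sum runs over forests on the $m$ vertices. The value $s^{\mathcal F}_{ij}(\mathbf r)$ is the smallest entry of $\mathbf r$ on the path from $i$ to $j$, and it is zero if there is no path.

Apply this to the propagator $W_m(s)$ of $\sum_{i<j}s_{ij}v_{ij}(t)$. Photons in different trees are uncoupled, so each term is a tensor product over trees. Hence

$$
W_m=\sum_{\text{partitions}}\ \bigotimes_{\text{blocks }B}C_{|B|}, \tag{B1}
$$

where $C_m$ collects the spanning trees on $m$ vertices.

A tree carries $m-1$ derivatives. They produce $(m-1)!$ time-ordered integrals. Each integrand has one insertion $-iv_{ij}$ per edge, separated by unitary propagators. By Eq. (4), their sum has norm at most $\Theta^{m-1}$. There are $m^{m-2}$ labeled trees, which gives the bound on $\|C_m\|$.

Finally, take matrix elements of Eq. (B1) between product vectors. The exponential formula for set partitions gives Eq. (11). The series converges absolutely for $e\Theta\|\mathbf y\|\sqrt N<1$, because $m^m/m!\le e^m$.

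## Appendix C: Lower bounds on the intensity correlation

Project all undetected modes of $\hat W|\boldsymbol\alpha\rangle$ onto a coherent state $|\mathbf y_0\rangle$, with $\mathbf y_0\perp\mathbf f$. The resulting unnormalized state $|\chi\rangle$ of the detected mode has the generating function

$$
\chi(z)=\langle0|e^{z\hat a}|\chi\rangle=e^{-(\|\mathbf y_0\|^2+N)/2}\,Z(\mathbf y_0+\bar z\mathbf f).
$$

Near $z=0$, write it in two ways,

$$
\chi(z)=\chi(0)\Big(1+q_1z+\sum_{j\ge2}q_jz^j\Big)=\exp\sum_{j\ge0}\kappa_jz^j. \tag{C1}
$$

The probability of detecting $j$ photons is at least $|\chi(0)|^2j!\,|q_j|^2$. Therefore

$$
\langle\hat a^{\dagger2}\hat a^2\rangle\ge|\chi(0)|^2\sum_{j\ge2}j(j-1)\,j!\,|q_j|^2. \tag{C2}
$$

Taking the logarithm in Eq. (C1) gives $\kappa_1=q_1$ and, for $k\ge2$,

$$
\kappa_k=\frac{(-1)^{k-1}}{k}\,q_1^k+q_k+R_k. \tag{C3}
$$

Here $R_k$ is a fixed polynomial in $q_1,\dots,q_{k-1}$. Each of its monomials has at least two factors, one of which is a $q_j$ with $j\ge2$.

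*Lower bound in Result 2.* Choose $\mathbf y_0=\boldsymbol\alpha-\beta\mathbf f$, so that $\|\mathbf y_0\|^2=N-|\beta|^2$. In Eq. (11), the term with $m\ge2$ photons contributes to $\kappa_j$ only if $m\ge j$. Its contribution is at most

$$
\binom mj\frac{m^{m-2}}{m!}\,\Theta^{m-1}N^{m-j/2}.
$$

Summing over $m$ for small $\Theta$ gives

$$
\kappa_0=-\tfrac12|\beta|^2+O(\Theta),\qquad\kappa_1=\beta+O(\Theta),\qquad\kappa_j=O(\Theta^{j-1})\quad(j\ge2).
$$

Assume $\Theta^{2-2/k}\ll n\ll1$. By Eq. (5), $|q_1|^2=n[1+o(1)]$ and $|\chi(0)|\to1$. Also $\kappa_k=o(n^{k/2})$.

If $\langle\hat a^{\dagger2}\hat a^2\rangle\ge(k-1)(k-1)!\,n^k$, there is nothing to prove. Otherwise Eq. (C2) gives $q_j=O(n^{k/2})$ for $2\le j\le k$, so $R_k=O(n^{(k+1)/2})$. Equation (C3) then forces

$$
|q_k|=[1+o(1)]\,n^{k/2}/k .
$$

The term $j=k$ of Eq. (C2) now yields $\langle\hat a^{\dagger2}\hat a^2\rangle\ge[1-o(1)](k-1)(k-1)!\,n^k$. Dividing by $n^2$ completes the proof.

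*Proof of Eq. (14).* Choose $\mathbf y_0=0$. Then $\chi(0)=e^{-N/2}$ and $q_1=\beta$ exactly. For every $k\ge2$, Eq. (11) gives

$$
|\kappa_k|\le\frac{k^{k-2}}{k!}\,\Theta^{k-1}N^{k/2}\le\frac{(e\Theta\sqrt N)^k}{k^2\Theta}.
$$

Suppose $G(n)=0$, and take circuits of intensity $n$ with $g^{(2)}\to0$. By Eq. (C2), $q_j\to0$ for every $j\ge2$. Along a subsequence $\beta\to\beta_0$, and Eq. (C3) gives

$$
|\beta_0|^k\le\frac{(e\Theta\sqrt N)^k}{k\Theta}\qquad\text{for all }k\ge2 .
$$

Letting $k\to\infty$ shows that $|\beta_0|\le e\Theta\sqrt N$. With Eq. (5), this gives $\sqrt n\le\Theta\sqrt N\,\big(e+\sqrt{N(N+1)}\big)$.

## Appendix D: Circuits that attain the staircase

We first find a unitary with the required statistics and then build it from Kerr layers. The input is as in Sec. IV C. Write $\hat R=\hat a^\dagger\hat b$, $|j\rangle=|j,m-j\rangle$ and $(m)_j=m(m-1)\cdots(m-j+1)$.

### 1. The target unitary

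Fix $k\ge3$. Let $I$ be the set of pairs $(j,l)$ with $j\ge2$, $l\ge0$ and $j+2l\le k$, excluding $(k,0)$. For a small parameter $\tau>0$, put

$$
\hat X=\sum_{(j,l)\in I}\tau^{j+2l}P_{jl}(\hat{\mathcal N})\,(\hat R^j-\hat R^{\dagger j}),\qquad|\psi_m\rangle=e^{\tau(\hat R-\hat R^\dagger)}e^{\hat X}|0\rangle. \tag{D1}
$$

The $P_{jl}$ are real polynomials of degree at most $l$, chosen below.

Expand both exponentials. Each term is a path on the ladder with matrix elements $\langle j+1|\hat R|j\rangle=\sqrt{(j+1)(m-j)}$, and each unit step carries one factor $\tau$.

A path from $0$ to $j$ with $d$ downward steps has $j+2d$ steps in total. Its weight is $\sqrt{j!\,(m)_j}$ times $d$ squared matrix elements, each linear in $m$. Paths that would climb above level $m$ vanish automatically in this expression. Each further power of $m$ from a $P_{jl}$ comes with at least $\tau^2$. The Taylor series therefore has the form

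$$
\langle j|\psi_m\rangle=\sqrt{j!\,(m)_j}\,\sum_{l\ge0}\tau^{j+2l}Q_{jl}(m),\qquad\deg Q_{jl}\le l. \tag{D2}
$$

For $(j,l)\in I$, the polynomial $Q_{jl}$ equals $P_{jl}$ plus terms fixed by the $P_{j'l'}$ with $j'+2l'<j+2l$. We can thus choose the $P_{jl}$, in order of increasing $j+2l$, so that $Q_{jl}=0$ on all of $I$.

Only upward paths contribute to $Q_{j0}$, so

$$
\sum_jQ_{j0}\,x^j=\exp\Big(x+\sum_{j=2}^{k-1}P_{j0}\,x^j\Big).
$$

The right side is $1+x+O(x^k)$. Its exponent must therefore be the Taylor polynomial of $\ln(1+x)$ of degree $k-1$, which gives $Q_{k0}=(-1)^k/k$.

Through order $\tau^k$, the only multiphoton amplitude left is $\tau^k\sqrt{k!\,(m)_k}\,(-1)^k/k$, on $|k\rangle$. All generators are anti-Hermitian with norms polynomial in $m$. The Taylor remainder of $|\psi_m\rangle$ is thus at most $\tau^{k+1}$ times a polynomial in $m$. Using $\sum_mw_m(m)_k=N^k$, we obtain

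$$
n=N\tau^2[1+O(\tau)],\qquad\langle\hat a^{\dagger2}\hat a^2\rangle=(k-1)(k-1)!\,(N\tau^2)^k\,[1+O(\tau)]. \tag{D3}
$$

### 2. Synthesis from Kerr layers

Building higher-order terms from commutators is a standard idea [14]. Here we need to control its cost in Kerr phase.

Let $\mathfrak h_1$ be the real space of number-conserving anti-Hermitian one- and two-body operators on the two modes. Let $\mathfrak h_{j+1}$ be the real span of $[\mathfrak h_1,\mathfrak h_j]$.

**Lemma.** *Fix $r$, and let $\hat Z_j$ range over bounded subsets of $\mathfrak h_j$ for $j\le r$. For $0<\varepsilon\le1$, there is a circuit of bounded depth and Kerr phase at most $C\varepsilon$ that implements $\exp\sum_j\varepsilon^j\hat Z_j$. In each $m$-photon sector this holds up to a phase and an error of at most $\varepsilon^{r+1}$ times a polynomial in $m$. The depth bound, $C$ and the polynomial do not depend on $\varepsilon$ or the $\hat Z_j$.*

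*Proof.* A Kerr layer on a mode $\hat c$ has the two-photon Hamiltonian $|c\otimes c\rangle\langle c\otimes c|$. By polarization, these projectors span the Hermitian operators on $\mathrm{Sym}^2\mathbb C^2$.

Choose a finite spanning set and close it under the binary octahedral group, which acts irreducibly on $\mathrm{Sym}^2\mathbb C^2$. By Schur's lemma, the sum of the chosen projectors is a positive multiple of the identity. The identity corresponds to $\hat{\mathcal N}(\hat{\mathcal N}-1)/2$, which commutes with all our operators and only produces sector phases.

Let $\mathfrak g$ be a complement of this central direction in $\mathfrak h_1$. The chosen Kerr generators, together with both signs of a basis of linear couplers, project to a finite set $\mathcal Y\subset\mathfrak g$. Its nonnegative combinations fill $\mathfrak g$.

Let $\Gamma$ be the simply connected free nilpotent Lie group of step $r$ generated by the vector space $\mathfrak g$. Let $S\subset\Gamma$ consist of the finite products of factors $\exp(sY)$ with $s\ge0$ and $Y\in\mathcal Y$. By the Trotter formula, the closure of $S$ contains $\exp\mathfrak g$, which generates $\Gamma$. So $S$ is dense.

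We now use the accessibility theorem [15]. It states that forward flows of a bracket-generating family of vector fields reach a nonempty open set, using boundedly many segments of bounded duration. Call this set $\mathcal O\subset S$. By density there is $g\in S$ with $g^{-1}\in\mathcal O$. Then $g\mathcal O$ is a neighborhood of the identity. Since $\Gamma$ is connected, every compact subset lies in a finite power of $g\mathcal O$.

Lift each $\hat Z_j$ linearly to degree $j$ of the free Lie algebra. We conclude that $\exp\sum_jZ_j=\prod_q\exp(s_qY_q)$ in $\Gamma$, with boundedly many bounded $s_q\ge0$. The dilation automorphism of $\Gamma$ turns this into

$$
\exp\sum_j\varepsilon^jZ_j=\prod_q\exp(\varepsilon s_qY_q).
$$

By the Baker-Campbell-Hausdorff formula, the corresponding operators have equal Taylor coefficients in $\varepsilon$ through order $r$, up to sector phases. Their derivatives of order $r+1$ are polynomially bounded in $m$, because the generators are anti-Hermitian. The right side is the required circuit. ∎

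### 3. The Kerr phase of the target

The operators $\hat R^2$, $\hat a^{\dagger2}\hat a\hat b$ and $\hat{\mathcal N}\hat a^\dagger\hat a$ lie in the complexification of $\mathfrak h_1$. They satisfy

$$
[\hat a^{\dagger2}\hat a\hat b,\hat R^j]=j\hat R^{j+1},\qquad[\hat{\mathcal N}\hat a^\dagger\hat a,\hat{\mathcal N}^l\hat R^j]=j\,\hat{\mathcal N}^{l+1}\hat R^j .
$$

Taking anti-Hermitian parts shows that $\hat{\mathcal N}^l(\hat R^j-\hat R^{\dagger j})\in\mathfrak h_{d-1}$, where $d=j+l$ and $j\ge2$.

Every such monomial in $\hat X$ has $d\le k-1$ and a coefficient $O(\tau^d)$. Set $\varepsilon=\tau^{(k-1)/(k-2)}$. Then $\tau^d\le\varepsilon^{d-1}$ for all $d\le k-1$ and $\tau\le1$. Hence $\hat X=\sum_j\varepsilon^j\hat Z_j$ with bounded $\hat Z_j\in\mathfrak h_j$.

Apply the lemma with $r=k$. The error is $O(\tau^{k+1})$, so Eq. (D3) is preserved. Sector phases do not affect photon counting, and the last factor in Eq. (D1) is a linear coupler.

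The total Kerr phase is at most $C\tau^{(k-1)/(k-2)}$. With $\tau^2=(n/N)[1+o(1)]$, it is below $\Theta$ whenever $n\le c_kN\Theta^{2-2/(k-1)}$ for a suitable $c_k>0$. This proves the upper bound in Result 2. The statement about $c_3$ follows from Sec. III.

## Appendix E: The averaged blockade Hamiltonian

With $\mathsf c=\cos\vartheta$ and $\mathsf s=\sin\vartheta$,

$$
\begin{aligned}
\tfrac12\hat c^{\dagger2}\hat c^2={}&\tfrac12\mathsf c^4\,\hat a^{\dagger2}\hat a^2+2\mathsf c^2\mathsf s^2\,\hat a^\dagger\hat a\,\hat b^\dagger\hat b+\tfrac12\mathsf s^4\,\hat b^{\dagger2}\hat b^2\\
&+\Big[\mathsf c^3\mathsf s\,e^{i\phi}\hat a^{\dagger2}\hat a\hat b+\mathsf c\,\mathsf s^3e^{i\phi}\hat a^\dagger\hat b^\dagger\hat b^2+\tfrac12\mathsf c^2\mathsf s^2e^{2i\phi}\hat a^{\dagger2}\hat b^2+\text{h.c.}\Big].
\end{aligned}
$$

Averaging over the five sections of Sec. IV C gives

$$
\overline{\mathsf c^3\mathsf s\,e^{i\phi}}=\frac{\sqrt6}{19},\qquad\overline{\mathsf c\,\mathsf s^3e^{i\phi}}=\overline{\mathsf c^2\mathsf s^2e^{2i\phi}}=0,\qquad\overline{2\mathsf c^2\mathsf s^2}=\overline{\mathsf s^4}=\frac6{19},\qquad\overline{\mathsf c^4}=\frac7{19}.
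$$

The diagonal terms sum to $\tfrac3{19}\hat{\mathcal N}(\hat{\mathcal N}-1)+\tfrac1{38}\hat a^{\dagger2}\hat a^2$. The coupler adds $-\lambda(\hat a^\dagger\hat b+\text{h.c.})$, which gives Eq. (15).

In the $m$-photon sector, the Trotter error after $D$ periods is $O(m^4\Theta^2/D)$. After Poisson averaging, $\langle\hat a^{\dagger2}\hat a^2\rangle=O(\Theta^4/D^2)$ and $\sqrt n=\sqrt{n_*}+O(\Theta^2/D)$. Hence $g^{(2)}=O(D^{-2})$, uniformly for small $\Theta$.
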